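\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{mathtools}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\begin{document}

\title[Unbounded minimizers of the Allen-Cahn energy]{A short proof of the Savin-Zhang theorem on Allen-Cahn minimizers with sub-quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savin and Zhang showed that for a double-well potential $W$, extended by zero outside $[-1,1]$, global minimizers of
$$\int \frac{|\nabla u|^2}{2} + W(u) \, dx$$
with $u=o(|x|^2)$ are one-dimensional if $n \le 7$. We give a short and elementary proof which, like theirs, takes the bounded case as known. One energy comparison shows that every global minimizer differs from an entire harmonic function by a sublinear error, and the rest follows from the maximum principle. The reduction to the bounded case holds in all dimensions and needs the growth condition on one side only.
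\end{abstract}

\maketitle

\section{Introduction}

In the Allen-Cahn model of phase transitions, a state $u$ in a region $\Omega\subset\R^n$ has energy
\begin{equation}\label{J}
J(u,\Omega):=\int_\Omega \frac{|\nabla u|^2}{2} + W(u) \, dx,
\end{equation}
where the standard choice of potential is
\begin{equation}\label{W0}
W(t)=(1-t^2)^2.
\end{equation}
The critical points of $J$ are the solutions of
\begin{equation}\label{AC}
\triangle u=W'(u).
\end{equation}
We call $u \in H^1_{loc}(\R^n)$ a \emph{global minimizer} if $J(u,B)\le J(v,B)$ for all balls $B$ and all $v \in u+H^1_0(B)$. We call $u$ \emph{one-dimensional} if it depends only on $x\cdot\nu$ for some unit vector $\nu$.

The work of Modica and Mortola \cite{MM} relates the transition layer of a bounded minimizer, seen from far away, to an area minimizing hypersurface. By analogy with the Bernstein problem, De Giorgi asked whether bounded monotone solutions of \eqref{AC} are one-dimensional for $n \le 8$. The cases $n=2$ and $n=3$ were settled in \cite{GG} and \cite{AmC}, and Savin obtained the following theorem (see \cite{Wa} for a second proof of part a).

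\begin{thm}[\cite{S}]\label{DG}
Let $W$ be given by \eqref{W0}. A solution of \eqref{AC} in $\R^n$ with $|u|\le 1$ is one-dimensional in each of the following cases:

a) $u$ is a global minimizer and $n \le 7$;

b) $u_{x_n}>0$, $u(x',x_n)\to\pm1$ as $x_n\to\pm\infty$ for each $x'$, and $n\le 8$.
\end{thm}

Neither bound on the dimension can be improved \cite{LWW,DKW}. Savin and Zhang \cite{SZ} considered the truncated potential
\begin{equation}\label{Wtr}
W(t)=\big((1-t^2)^+\big)^2,
\end{equation}
for which unbounded minimizers exist, and they replaced the hypothesis $|u|\le1$ by a growth condition. The purpose of this paper is to give a short proof of their main theorem.

\begin{thm}[\cite{SZ}]\label{Main}
Let $n\le 7$ and let $W$ be given by \eqref{Wtr}. Every global minimizer of $J$ with $u=o(|x|^2)$ as $|x|\to\infty$ is one-dimensional.
\end{thm}

We also recover their companion result for monotone solutions.

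\begin{thm}[\cite{SZ}]\label{Main2}
Let $n \le 8$ and let $W$ be given by \eqref{Wtr}. Suppose that $u$ solves \eqref{AC} in $\R^n$, that $u_{x_n}>0$, that $u$ has a zero on every line parallel to $e_n$, and that $u=o(|x|^2)$. Then $u$ is one-dimensional.
\end{thm}

These statements contain Theorem \ref{DG}, and what has to be proved is the reduction to the case $|u|\le 1$. As in \cite{SZ}, we quote Theorem \ref{DG} for that case. In \cite{SZ} the reduction has two parts. Minimizers that are unbounded on one side are excluded for $n\le7$ by means of density estimates, $\Gamma$-convergence to the Dirichlet/perimeter functional of \cite{ACKS}, and the regularity and classification of the minimizers of that functional. Minimizers that are unbounded on both sides are treated with the Alt-Caffarelli-Friedman formula \cite{ACF}, a blow-down analysis, and an improvement of flatness theorem. We are not aware of any other proof.

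Our reduction uses none of these tools, and relies only on textbook facts about linear equations. The main observation is that a good competitor for $u$ in a ball $B_R$ is obtained by adding to its harmonic replacement $h$ a cone $t(1-|x|/R)$. If $t\ll R$ the cone adds little Dirichlet energy, while for most large heights $t$ the sum has little potential energy, by Fubini's theorem. This gives
\begin{equation}\label{key}
\fint_{B_R}|\nabla u-\nabla h|^2\,dx\le CR^{-2/5}
\end{equation}
with no assumption on the size of $u$. The error is summable over large dyadic scales, so $u$ is close to a single entire harmonic function in all large balls at once. Under the growth condition this function is affine. If its slope is zero, then Modica's inequality $|\nabla u|^2\le 2W(u)$ holds, and it confines a nonconstant $u$ to $[-1,1]$. If its slope is not zero, then sliding $u$ against its own translates shows that $u$ is one-dimensional.

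The dimension plays no role in this argument. In particular, minimizers that are unbounded on exactly one side do not exist for any $n$.

Let us indicate where the ingredients come from. Comparison with harmonic replacements on dyadic balls is the classical method of Morrey and Campanato. It is used in \cite[Section 4]{SZ} with $h$ itself as the competitor, which gives a constant on the right side of \eqref{key}. Selecting a competitor by averaging over a parameter is also an old device, familiar from the deformation theorem of \cite{FF}. The gradient inequality was proved for bounded solutions by Modica \cite{M}, and we adapt the proof of Caffarelli, Garofalo and Seg\`ala \cite{CGS}. The sliding method is due to Berestycki and Nirenberg \cite{BN}, and we use it in the way Berestycki, Hamel and Monneau \cite{BHM} did for Gibbons' conjecture (see also \cite{HN}). Our contribution is the estimate \eqref{key}, and the remark that it makes these two arguments applicable to unbounded minimizers.

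In Section 2 we state the reduction precisely, deduce Theorem \ref{Main} from it, and list the linear estimates that we need. Section 3 contains the harmonic approximation, and Section 4 the two maximum principle arguments that finish the proof. Theorem \ref{Main2} is derived in Section 5.

\section{Preliminaries}

In Sections 2--4 the dimension $n$ is arbitrary, and $W:\R\to[0,\infty)$ is any potential such that

a) $W$ vanishes outside $[-1,1]$,

b) $W$ is of class $C^1$, and $W'$ is Lipschitz with constant $L$.

\noindent
This includes \eqref{Wtr} and all the double-well potentials of \cite[Section 2]{SZ}. Global minimizers are weak solutions of \eqref{AC}, hence classical ones by b). The letter $C$ stands for constants that depend only on $n$ and $W$.

We will prove the following dichotomy.

\begin{thm}\label{GM}
Let $u$ be a global minimizer of $J$ in $\R^n$, and assume that
\begin{equation}\label{growth}
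u^+=o(|x|^2) \quad \mbox{or} \quad u^-=o(|x|^2) \quad \quad \mbox{as } |x|\to\infty.
\end{equation}
Then $|u|\le 1$ in $\R^n$, or $u$ is one-dimensional.
\end{thm}

Condition \eqref{growth} holds whenever $u$ is bounded above or below. Thus Theorem \ref{GM} also covers the more general formulation in \cite[Theorem 2.1]{SZ}, given the bounded case quoted there.

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{GM} we may assume that $|u|\le1$. Replacing the potential \eqref{Wtr} by \eqref{W0} does not change the energy of $u$ and does not decrease that of any competitor. So $u$ is a global minimizer for \eqref{W0}, and Theorem \ref{DG} a) applies.
\end{proof}

{\bf Linear estimates.}

The proof of Theorem \ref{GM} uses basic properties of harmonic functions and the four facts below; see Theorems 3.9 and 4.6, 8.20, 3.5, and 7.19 of \cite{GT} respectively.

\smallskip

{\it Interior estimates.} If $v$ is continuous and $\triangle v=f$ in $B_2$ in the sense of distributions, then
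\begin{align*}
\|v\|_{C^1(B_1)}&\le C\big(\|v\|_{L^\infty(B_2)}+\|f\|_{L^\infty(B_2)}\big),\\
\|v\|_{C^{2,1/2}(B_1)}&\le C\big(\|v\|_{L^\infty(B_2)}+\|f\|_{C^{0,1/2}(B_2)}\big).
\end{align*}

{\it Harnack inequality.} If $v\ge0$ is $C^2$ and $|\triangle v|\le Lv$ in $B_{4R}(x)$, then $v\le Kv(x)$ in $B_R(x)$, with $K=K(n,L,R)$. This applies to the difference of two ordered solutions of \eqref{AC}. In particular, in a connected open set such solutions either coincide or never touch.

\smallskip

{\it Strong maximum principle.} If $v$ is $C^2$, satisfies $\triangle v\ge -K|\nabla v|$ in a ball for some constant $K$, and attains its maximum at the center, then $v$ is constant in that ball.

\smallskip

{\it Morrey's lemma.} If $v\in C^1(\R^n)$, $\alpha\in(0,1)$, and $\fint_{B_R(x)}|\nabla v|\le MR^{\alpha-1}$ for all $x$ and $R$, then $|v(x)-v(y)|\le C(n,\alpha)M|x-y|^\alpha$ for all $x,y$.

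\section{Harmonic approximation}

Throughout this section $u$ is a global minimizer of $J$. The harmonic replacement of $u$ in a ball $B$ is the harmonic function $h\in u+H_0^1(B)$. We use the averaged norm
$$\|f\|_B:=\Big(\fint_B|f|^2dx\Big)^{1/2}.$$

\begin{lem}[Energy comparison]\label{comp}
Let $B$ be any ball, $R$ its radius, and $h$ the harmonic replacement of $u$ in $B$. Then
$$\|\nabla u-\nabla h\|_B\le CR^{-1/5}.$$
\end{lem}

\begin{proof}
We may take $B$ centered at the origin. Let $\eta(x):=1-|x|/R$, so that $h+t\eta$ is a competitor for $u$ for every $t$. Since $h$ is harmonic, $\nabla h$ is orthogonal in $L^2(B)$ to both $\nabla (u-h)$ and $\nabla\eta$. Thus
$$\|\nabla u\|_B^2=\|\nabla h\|_B^2+\|\nabla u-\nabla h\|_B^2, \qquad \|\nabla (h+t\eta)\|_B^2=\|\nabla h\|_B^2+\frac{t^2}{R^2}.$$
From $J(u,B)\le J(h+t\eta,B)$ and $W(u)\ge0$ we obtain
\begin{equation}\label{ct}
\|\nabla u-\nabla h\|_B^2\le\frac{t^2}{R^2}+2\fint_BW(h+t\eta)\,dx.
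\end{equation}
We average this inequality over $t\in(0,T)$. At each point of $B$, the Cauchy-Schwarz inequality and the substitution $s=h+t\eta$ give
$$\frac1T\int_0^TW(h+t\eta)\,dt\le\Big(\frac1T\int_0^TW(h+t\eta)^2\,dt\Big)^{1/2}\le\frac{\|W\|_{L^2(\R)}}{\sqrt{T\eta}}.$$
Moreover
$$\fint_B\eta^{-1/2}dx=n\int_0^1(1-r)^{-1/2}r^{n-1}dr\le 2n.$$
By Fubini's theorem the average of \eqref{ct} yields
$$\|\nabla u-\nabla h\|_B^2\le\frac{T^2}{R^2}+\frac{C}{\sqrt T},$$
and we choose $T=R^{4/5}$.
\end{proof}

Next we show that one harmonic function serves for all balls.

\begin{prop}\label{harm}
There is a harmonic function $H$ in $\R^n$ such that
$$\|\nabla u-\nabla H\|_{B_R(x)}\le CR^{-1/5}\quad\quad\mbox{for all $x\in\R^n$ and $R>0$.}$$
\end{prop}

\begin{proof}
Fix a ball $B$ of radius $R$, and let $h_k$ be the harmonic replacement of $u$ in the concentric ball $2^kB$. The function $|\nabla h_{k+1}-\nabla h_k|^2$ is subharmonic in $2^kB$, so its averages over concentric balls increase with the radius. For $0\le j\le k$, Lemma \ref{comp} gives
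\begin{align*}
\|\nabla h_{k+1}-\nabla h_k\|_{2^jB}&\le\|\nabla h_{k+1}-\nabla h_k\|_{2^kB}\\
&\le 2^{n/2}\|\nabla h_{k+1}-\nabla u\|_{2^{k+1}B}+\|\nabla u-\nabla h_k\|_{2^kB}\\
&\le C(2^kR)^{-1/5}.
\end{align*}
The right side is summable in $k$. Hence $\nabla h_k$ converges in $L^2_{loc}(\R^n)$ to the gradient of an entire harmonic function $H_B$. Summing over $k\ge j$ and using Lemma \ref{comp} in $2^jB$, we find
\begin{equation}\label{HB}
\|\nabla u-\nabla H_B\|_{2^jB}\le C(2^jR)^{-1/5}\quad\quad\mbox{for all $j\ge0$.}
\end{equation}
The case $j=0$ is the desired estimate, provided that $\nabla H_B$ does not depend on $B$. To check this, fix $y\in\R^n$. For large $r$ the ball $B_r(y)$ lies in some $2^jB$ of radius between $2r$ and $4r$, so \eqref{HB} gives $\|\nabla u-\nabla H_B\|_{B_r(y)}\le Cr^{-1/5}$. By the mean value property
$$\nabla H_B(y)=\lim_{r\to\infty}\fint_{B_r(y)}\nabla u\,dx,$$
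and the right side does not involve $B$.
\end{proof}

The growth condition enters only in the next statement.

\begin{cor}\label{slope}
If \eqref{growth} holds, then there is $p\in\R^n$ such that for all $x,y\in\R^n$ and $R>0$,
\begin{gather}
\|\nabla u-p\|_{B_R(x)}\le CR^{-1/5},\label{s1}\\
|u(x)-u(y)-p\cdot(x-y)|\le C|x-y|^{4/5}.\label{s2}
\end{gather}
Moreover,
\begin{equation}\label{s3}
\|\nabla u\|_{C^{1,1/2}(\R^n)}<\infty.
\end{equation}
\end{cor}

\begin{proof}
Proposition \ref{harm} and Morrey's lemma give
$$|(u-H)(x)-(u-H)(y)|\le C|x-y|^{4/5}.$$
Therefore $H$ also satisfies \eqref{growth}. Since $|H|=2H^\pm\mp H$, the mean value property shows that $\fint_{B_r(x)}|H|=o(r^2)$ for each $x$, and so
$$|D^2H(x)|\le Cr^{-2}\fint_{B_r(x)}|H|\to0\quad\quad\mbox{as $r\to\infty$.}$$
Thus $\nabla H$ is a constant vector $p$, which proves \eqref{s1} and \eqref{s2}.

By \eqref{s2}, the function $u-u(x)$ is bounded in $B_2(x)$ uniformly in $x$. Its Laplacian $W'(u)$ is bounded, so the first interior estimate shows that $\nabla u$ is bounded in $\R^n$. Then $W'(u)$ is bounded and Lipschitz in $\R^n$, and the second interior estimate gives \eqref{s3}.
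\end{proof}

\section{Asymptotically affine solutions}

Minimality is no longer needed. In this section $u$ is a solution of \eqref{AC} in $\R^n$ which satisfies \eqref{s1}--\eqref{s3}, and we distinguish two cases according to its slope $p$.

\subsection{Zero slope}

Here we follow \cite{CGS}, with \eqref{s1} taking the place of the boundedness of $u$.

\begin{prop}[Modica's inequality]\label{zero}
If $p=0$, then $|\nabla u|^2\le 2W(u)$ in $\R^n$.
\end{prop}

\begin{proof}
The function $P:=\frac12|\nabla u|^2-W(u)$ is bounded by \eqref{s3}, and by \eqref{AC}
\begin{equation}\label{dP}
\nabla P=D^2u\,\nabla u-\triangle u\,\nabla u.
\end{equation}
For any smooth function $u$, the divergence of the right side is $|D^2u|^2-(\triangle u)^2$, where $|D^2u|^2=\sum u_{ij}^2$. By mollification this remains true in the sense of distributions for $u\in C^2$. Thus
\begin{equation}\label{ddP}
\triangle P=|D^2u|^2-(\triangle u)^2,
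\end{equation}
and \eqref{s3} together with the interior estimates gives $\|P\|_{C^{2,1/2}(\R^n)}<\infty$. From \eqref{dP} we have
$$|D^2u|^2|\nabla u|^2\ge|\nabla P+\triangle u\,\nabla u|^2\ge(\triangle u)^2|\nabla u|^2+2\,\triangle u\,\nabla u\cdot\nabla P,$$
so by \eqref{ddP}
\begin{equation}\label{Pin}
|\nabla u|^2\,\triangle P\ge 2W'(u)\,\nabla u\cdot\nabla P.
\end{equation}

Suppose that $m:=\sup P>0$. In the set $\{P>m/2\}$ we have $|\nabla u|^2\ge 2P>m$, and \eqref{Pin} implies
\begin{equation}\label{Psub}
\triangle P\ge-Cm^{-1/2}|\nabla P|\quad\quad\mbox{in }\{P>m/2\}.
\end{equation}
Choose points $x_k$ with $P(x_k)\to m$. A subsequence of the translates $P(x_k+\cdot)$ converges in $C^2_{loc}$ to a function $\bar P$ with $\bar P\le m=\bar P(0)$, and \eqref{Psub} holds with $\bar P$ in place of $P$. By the strong maximum principle the nonempty closed set $\{\bar P=m\}$ is open, so $\bar P\equiv m$. Then \eqref{s1} gives, for every $R$,
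$$m=\lim_{k\to\infty}\fint_{B_R(x_k)}P\,dx\le\sup_k\,\frac12\|\nabla u\|^2_{B_R(x_k)}\le CR^{-2/5}.$$
This is impossible for large $R$.
\end{proof}

\subsection{Nonzero slope}

Here we slide $u$ as in \cite{BHM}, with \eqref{s2} taking the place of uniform limits at infinity.

\begin{prop}[Sliding]\label{nonzero}
If $p\ne0$, then $u$ depends only on $p\cdot x$.
\end{prop}

\begin{proof}
Fix a unit vector $e$ with $p\cdot e>0$, and set
$$w_t(x):=u(x+te)-u(x),\quad\quad S:=\{t>0:\ w_t\ge0\mbox{ in }\R^n\}.$$
By \eqref{s2} we have $w_t\ge t\,p\cdot e-Ct^{4/5}$, so there is $t_0>0$ such that $w_t\ge1$ in $\R^n$ for all $t\ge t_0$. Thus $S$ is nonempty, and it is clearly closed in $(0,\infty)$.

We claim that $S$ is open. Let $t\in S$, and choose an integer $N$ with $Nt\ge t_0$. Since $w_t\ge0$ and $|\triangle w_t|\le Lw_t$, the Harnack inequality with $R=Nt$ gives
$$1\le w_{Nt}(x)=\sum_{j=0}^{N-1}w_t(x+jte)\le NKw_t(x),$$
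where $K$ does not depend on $x$. Hence $\inf w_t>0$. Since $|w_s-w_t|\le\|\nabla u\|_{L^\infty}|s-t|$, all $s$ close to $t$ belong to $S$, as claimed.

It follows that $S=(0,\infty)$, and so $\p_eu\ge0$ whenever $p\cdot e>0$. By continuity the same holds when $p\cdot e=0$. Applying this to $e$ and $-e$, we get $\p_eu=0$ for all $e$ orthogonal to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GM}]
Let $p$ be given by Corollary \ref{slope}. If $p\ne0$, then $u$ is one-dimensional by Proposition \ref{nonzero}. If $p=0$, then Proposition \ref{zero} shows that $\nabla u=0$ in the open set $\{|u|>1\}$. So if $|u(x_0)|>1$ at some point, the set $\{u=u(x_0)\}$ is both open and closed, and $u$ is constant. Otherwise $|u|\le1$.
\end{proof}

This also completes the proof of Theorem \ref{Main}.

\section{Monotone solutions}

It remains to deduce Theorem \ref{Main2}, for which we check that $u$ is a global minimizer. This step is not new. It follows \cite[Section 5]{SZ} and rests on the principle that a foliation by solutions implies minimality (see \cite{AAC}). We include it to keep the paper self-contained.

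Let $W$ and $u$ be as in Theorem \ref{Main2}, and write $u^t(x):=u(x+te_n)$.

\begin{lem}\label{limits}
As $t\to\pm\infty$, the functions $u^t$ converge locally uniformly to constants $\lambda^\pm$, with $\lambda^+\in[1,\infty]$ and $\lambda^-\in[-\infty,-1]$.
\end{lem}

\begin{proof}
By symmetry it suffices to let $t\to+\infty$. The functions $u^t$ increase with $t$, and on any given ball they are eventually positive. Since $W'(0)=0$, they then satisfy $|\triangle u^t|\le Lu^t$ in that ball. By the Harnack inequality and the interior estimates, either $u^t\to\infty$ locally uniformly, or $u^t$ converges in $C^2_{loc}$ to a solution $\bar u>0$.

In the second case fix $x_0\in\R^n$ and $\mu\in(0,1)$. There is $\kappa>0$ such that $W'(s)\le-\kappa s$ on $[0,\mu]$. Take a ball centered at $x_0$ whose first Dirichlet eigenvalue is less than $\kappa$, and let $\phi$ be the first eigenfunction, with $\phi(x_0)=\max\phi=1$. The quotient $\bar u/\phi$ attains its minimum $\tau>0$ at an interior point $y$, where
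$$W'(\bar u(y))=\triangle\bar u(y)\ge\tau\triangle\phi(y)>-\kappa\,\bar u(y).$$
Hence $\mu<\bar u(y)\le\tau\le\bar u(x_0)$. As $x_0$ and $\mu$ are arbitrary, $\bar u\ge1$. So $\bar u$ is harmonic and positive in $\R^n$, and therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $B$ be a ball, and let $v$ minimize $J(\cdot,B)$ in $u+H_0^1(B)$. Such a function exists by the direct method, belongs to $C^2(B)\cap C(\overline B)$, and solves \eqref{AC}. We have $v=u<\lambda^+$ on $\p B$. It follows that $\max v<\lambda^+$, since otherwise the constant $\max v\ge1$ would be a different solution touching $v$ from above in $B$.

By Lemma \ref{limits} there is a least $t\ge0$ such that $u^t\ge v$ in $\overline B$. If $t>0$, then $u^t>v$ on $\p B$, hence in $\overline B$ by the Harnack inequality, and $t$ could be decreased. Thus $v\le u$. In the same way $v\ge u$, and so $u$ is a global minimizer.

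By Theorem \ref{GM}, $u$ is one-dimensional or $|u|\le1$. In the latter case $\lambda^\pm=\pm1$, and Theorem \ref{DG} b) applies.
\end{proof}

\end{document}
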